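\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Corollary}{Corollary}[section]
\newtheorem{Remark}{Remark}[section]
\newcommand{\T}{\mathbb T}
\newcommand{\cK}{\mathcal K}
\newcommand{\cF}{\mathcal F}
\newcommand{\cR}{\mathcal R}
\newcommand{\cD}{\mathcal D}

\begin{document}

\title{\bf Global Strong Large Solutions to the 1D Full Compressible Navier--Stokes Equations with Temperature-Dependent Viscosity and Vacuum}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the one-dimensional Navier--Stokes equations of a heat conducting gas whose viscosity depends on the temperature. The known global strong solutions of this system require a parameter to be adjusted to the size of the data: $\gamma-1$ or the viscosity exponent is small, or the background temperature is large. We prove global existence and uniqueness for fixed constitutive laws, data of any size and any vacuum set, when the heat conductivity is proportional to the specific heat. For the polytropic gas with constant conductivity, this covers $\mu=\tilde\mu(1+\theta)^\alpha$ with $0\le\alpha\le\frac12$ (Theorem \ref{th1}) and $\mu=\tilde\mu\theta^\alpha$ with $0\le\alpha<\frac13$ (Theorem \ref{th2}), for every adiabatic exponent and every Prandtl number. For a gas whose specific heat grows with the temperature, it covers the Chapman--Enskog growth rates of both coefficients, from hard spheres to Maxwell molecules. The proof combines a two-particle interaction functional, an estimate of the ratio of pressure to viscosity, and an energy of Fisher type for the material derivatives which remains dissipative in the vacuum.
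\end{abstract}

\tableofcontents

\section{Introduction}

The plane motion of a viscous, heat conducting gas is governed, in Eulerian coordinates, by
\begin{equation}\label{NS}
\begin{cases}
\rho_t+(\rho u)_x=0,\qquad \rho\ge0,\\
\rho(u_t+uu_x)+P_x=(\mu u_x)_x,\\
\rho(e_t+ue_x)+Pu_x=\mu u_x^2+(\kappa\theta_x)_x,
\end{cases}
\end{equation}
for $0<x<1$ and $t>0$. The unknowns are the density $\rho$, the velocity $u$ and the absolute temperature $\theta$. The pressure $P$, the internal energy $e$, the viscosity $\mu$ and the heat conductivity $\kappa$ are given functions of the state. We prescribe
\begin{equation}\label{IB}
(\rho,u,\theta)|_{t=0}=(\rho_0,u_0,\theta_0),\qquad (u,\theta_x)|_{x=0,1}=0 .
\end{equation}
Kinetic theory \cite{CC} predicts that both transport coefficients depend on the temperature:
\begin{equation}\label{power}
\mu=\tilde\mu\theta^\alpha,\qquad \kappa=\tilde\kappa\theta^\beta,
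\end{equation}
where $\alpha=\beta=\frac12$ for hard spheres and $\alpha=\beta=1$ for Maxwell molecules.

Suppose first that $\inf\rho_0>0$. Kazhikhov and Shelukhin \cite{KS} obtained global large solutions for the polytropic gas with constant coefficients. Temperature-dependent conductivities were treated by Kawohl \cite{Kawohl}, Jenssen and Karper \cite{JK}, and Pan and Zhang \cite{PZ}. These works bound the density by integrating the viscous stress along particle paths, which is possible because $\mu$ does not depend on $\theta$.

When $\mu$ does depend on $\theta$, the available theorems are perturbative. Liu, Yang, Zhao and Zou \cite{LYZZ} take the adiabatic exponent close to $1$. Wang and Zhao \cite{WZhao}, Sun, Zhang and Zhao \cite{SZZ}, and Wang and Zhang \cite{WZhang} take $\alpha$ small. Chen \cite{Chen} allows $\alpha\ge\frac12$, $\beta\ge0$ and $\alpha+\beta>1$ in \eqref{power}, provided that the far-field temperature is large. In each case the threshold depends on the norm of the data.

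When the density may vanish, the last two equations of \eqref{NS} become elliptic in the vacuum. Local strong solutions for constant coefficients are due to Cho and Kim \cite{CK}, and variational solutions for temperature-dependent coefficients to Feireisl \cite{Feireisl}. For constant viscosity, global large solutions of \eqref{NS}--\eqref{IB} were constructed by Wen and Zhu \cite{WenZhu} when $\kappa$ grows at least quadratically, and by Li \cite{Li} when $\kappa$ is constant. Recently Li, Lu and Shang \cite{LLS} obtained global strong solutions with vacuum for \eqref{power} with $\alpha>2$ and $\beta>2\alpha+4$. They assume that the walls are kept at a temperature which is large in terms of the data, and they leave uniqueness open.

These results do not decide whether a fixed, nonconstant law $\mu(\theta)$ admits global strong solutions for all data. We show that it does for the two classes of gases described below, even in the presence of vacuum.

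\medskip
\noindent{\bf Notations:}

(1) $I=[0,1]$ and $\T=\mathbb R/2\mathbb Z$. The spaces $L^p$ and $H^k$ are taken over $I$ or $\T$ according to the context, $\int f$ is the integral over that set, and $\|\cdot\|_p$ is the norm of $L^p$.

(2) $\dot f=f_t+uf_x$ is the material derivative.

(3) For nonnegative quantities, $a\lesssim b$ means $a\le Cb$, and $a\asymp b$ means $a\lesssim b\lesssim a$.

\medskip
We make the following assumptions.

\smallskip
$(A_1)$: $\rho_0\in H^1$, $\rho_0\ge0$, $\int\rho_0>0$; $u_0\in H^2\cap H^1_0$; $\theta_0\in H^2$, $\inf\theta_0>0$, $\theta_{0x}|_{x=0,1}=0$. Moreover, there are $g_1,g_2\in L^2$ with
\begin{equation}\label{comp}
\big(\mu(\theta_0)u_{0x}-R\rho_0\theta_0\big)_x=\sqrt{\rho_0}\,g_1,\qquad
\big(\kappa(\theta_0)\theta_{0x}\big)_x+\mu(\theta_0)u_{0x}^2=\sqrt{\rho_0}\,g_2 .
\end{equation}

$(A_2)$: $P=R\rho\theta$, $e=Q(\theta)$ and $\kappa=kQ'(\theta)$, with constants $R,k>0$. Here $Q\in C^\infty[0,\infty)$, $Q(0)=0$, and for some $r\ge0$
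\[
Q'(\theta)\asymp(1+\theta)^r,\qquad |Q''(\theta)|\lesssim(1+\theta)^{r-1}.
\]

$(A_3)$: $\mu\in C^\infty[0,\infty)$, and for some $\omega\ge0$ and $e_*>0$
\[
\mu(\theta)\asymp(1+\theta)^\omega,\qquad |\mu''(\theta)|\lesssim(1+\theta)^{\omega-2},\qquad
\frac{|\mu'(\theta)|}{\mu(\theta)}\le\frac12\,\frac{Q'(\theta)}{Q(\theta)+e_*}.
\]

\begin{Remark}
(i) The compatibility conditions \eqref{comp} are those of \cite{CK}. They hold, for instance, if $u_0=0$, $\theta_0$ is constant and $\sqrt{\rho_0}\in H^1$.

(ii) Every polytropic gas, $Q=c_v\theta$, with constant conductivity satisfies $(A_2)$. For such a gas, $(A_3)$ holds for $\mu=\tilde\mu(1+\theta)^\omega$ with $0\le\omega\le\frac12$. It also holds for many laws which are not monotone.

(iii) More generally, $(A_2)$ and $(A_3)$ hold for
\[
\mu=\tilde\mu(1+\theta)^\omega,\qquad \kappa=\tilde\kappa(1+\theta)^r,\qquad Q'=\tilde c\,(1+\theta)^r,\qquad 0\le2\omega\le1+r,
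\]
with arbitrary positive $\tilde\mu,\tilde\kappa,\tilde c$. This includes $\omega=r\in[\frac12,1]$.
\end{Remark}

\noindent{\bf Main results:}

\begin{Theorem}\label{th1}
Assume $(A_1)$--$(A_3)$. Then \eqref{NS}--\eqref{IB} has exactly one global solution such that, for every $T>0$,
\begin{equation}\label{class}
\begin{gathered}
\rho\in L^\infty(0,T;H^1),\quad \rho_t\in L^\infty(0,T;L^2),\quad \inf_{I\times[0,T]}\theta>0,\\
u,\theta\in L^\infty(0,T;H^2),\quad u_t,\theta_t\in L^2(0,T;H^1),\quad
\sqrt\rho\,u_t,\ \sqrt\rho\,\theta_t\in L^\infty(0,T;L^2).
\end{gathered}
\end{equation}
If $\rho_0\in H^2$, then also $\rho\in L^\infty(0,T;H^2)$ and $u,\theta\in L^2(0,T;H^3)$.
\end{Theorem}

The second result allows the viscosity to vanish at absolute zero.

\begin{Theorem}\label{th2}
Let $P=R\rho\theta$, $e=c_v\theta$ and $\mu=\tilde\mu\theta^\alpha$, where $R,c_v,\tilde\mu$ and $\kappa$ are positive constants and $0\le\alpha<\frac13$. Then all conclusions of Theorem \ref{th1} hold for data satisfying $(A_1)$.
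\end{Theorem}

\begin{Remark}
(i) For $\beta=0$ in \eqref{power}, Theorem \ref{th2} replaces the data-dependent smallness of $\alpha$ in the existence theorem of \cite{SZZ} by an explicit range, and it admits vacuum.

(ii) The relation $\kappa=kQ'$ is a real restriction. It produces the cancellation in \eqref{cancel}, and we do not know how to dispense with it. In particular, we do not treat a gas with constant specific heat and $\mu,\kappa\propto\sqrt\theta$. Our bounds depend on $T$, and we do not claim that the exponents $\frac12$ and $\frac13$ are optimal.
\end{Remark}

Section 2 rewrites the system in terms of $e$ and collects three lemmas. The main one bounds integrals of the form $\int\rho\times(\text{flux})$ without any bound on $\rho$, by a functional modelled on those of Bony \cite{Bony} and Cercignani \cite{Cer} in kinetic theory. In Section 3 we derive estimates independent of $\inf\rho_0$ and deduce Theorem \ref{th1}. The upper bound of the density comes last, as a consequence of a bound on $\int\rho\,(\dot u^2+\dot e^2/4e)$. In Section 4 the interaction functional and a De Giorgi iteration give a lower bound for the temperature, which reduces Theorem \ref{th2} to the estimates of Section 3.

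\section{Preliminaries}

We use $e$ as the unknown in place of $\theta$. From now on $\mu$ is regarded as a function of $e$, and primes on functions of $e$ denote $d/de$. Put
\[
\pi(e)=RQ^{-1}(e),\qquad g=\frac{\pi}{\mu},\qquad F=\mu u_x-P,\qquad \nu=\frac P\mu=\rho g .
\]
Since $\kappa\theta_x=ke_x$, the system becomes
\begin{equation}\label{sys}
\dot\rho=-\rho u_x,\qquad \rho\dot u=F_x,\qquad \rho\dot e=ke_{xx}+Fu_x,\qquad\text{where}\quad u_x=\frac F\mu+\nu .
\end{equation}
Let $h=e+e_*\asymp(1+\theta)^{1+r}$ and $\alpha=\omega/(1+r)$. By the chain rule, $(A_2)$ and $(A_3)$ give
\begin{gather}
0<\pi'\lesssim1,\qquad e\pi'\asymp\pi\lesssim e,\qquad h|\pi''|\lesssim1,\label{pi}\\
\mu\asymp h^\alpha,\qquad h|\mu'|\le\tfrac12\mu,\qquad h^2|\mu''|\lesssim\mu .\label{mu}
\end{gather}
In particular $0\le\alpha\le\frac12$ and $\inf\mu>0$. Extending $\rho$ and $e$ evenly and $u$ oddly, we may work on $\T$.

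The first lemma is the weighted Poincar\'e inequality of \cite[Lemma 2.1]{WenZhu}.

\begin{Lemma}\label{poincare}
If $\rho\ge0$, $0<\int\rho<\infty$ and $f\in H^1$, then
\[
\|f\|_\infty\le\|f_x\|_1+\Big|\int\rho f\Big|\Big/\int\rho .
\]
\end{Lemma}

\begin{proof}
The function $f$ equals its weighted mean at some point.
\end{proof}

The second is the classical local theory for hyperbolic--parabolic systems, in its periodic form; see \cite{Kawashima,Serre}.

\begin{Lemma}\label{local}
Let $\pi$, $\pi'$ and $\mu$ be smooth and positive on $(0,\infty)$. For smooth data on $\T$ with $\rho_0,e_0>0$, system \eqref{sys} has a unique smooth solution with $\rho,e>0$ on a maximal interval $[0,T_*)$. If $T_*<\infty$, then $\|(\rho,u,e)\|_{H^2}+\|1/\rho\|_\infty+\|1/e\|_\infty$ is unbounded on $[0,T_*)$.
\end{Lemma}

In the next lemma, $z=(u,e)$ and $\tilde z=(\tilde u,\tilde e)$ range over $\mathbb R\times(0,\infty)$.

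\begin{Lemma}\label{inter}
Let $G(z,\tilde z)$ be a $C^2$ function with $G(z,z)=0$, and put $\psi_1(z)=G_u(z,z)$ and $\psi_2(z)=G_e(z,z)$. Let $w,L,\ell$ be positive functions of $z$ with $L^2\lesssim\ell$, each of which has comparable values at $z$ and $\tilde z$ for $(z,\tilde z)\in\operatorname{supp}G$. Suppose that every derivative of $G$ of order $i$ in $(u,\tilde u)$ and order $j$ in $(e,\tilde e)$ is $O(wL^{1-i}\ell^{-j})$, for $0\le i+j\le2$.

For a solution as in Lemma \ref{local}, let $m(x,t)$ be the mass of the set of those $y$ for which $(z(x,t),z(y,t))$ or $(z(y,t),z(x,t))$ lies in $\operatorname{supp}G$. Then
\begin{equation}\label{int1}
\int\rho\,(\psi_1F+k\psi_2e_x)=\frac{dB}{dt}+\cR,
\end{equation}
where $|B|\lesssim\int\rho\,mwL$ and
\begin{equation}\label{int2}
|\cR|\lesssim\int mw\Big(|F|+\frac{L|e_x|}{\ell}\Big)\Big(1+\frac{|u_x|}{L}+\frac{|e_x|}{\ell}\Big)+\int\rho\,mwL^2 .
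\end{equation}
The constants depend only on $k$ and on those in the hypotheses.
\end{Lemma}

\begin{proof}
Let $\Gamma$ be the $2$-periodic function equal to $(1-x)/2$ on $(0,2)$, so that $\Gamma_x=\delta_0-\frac12$ on $\T$. Define
\[
B(t)=-\frac12\iint\Gamma(x-y)\rho(x)\rho(y)\,G(z(x),z(y))\,dx\,dy .
\]
Distinct particle paths do not meet. Differentiating along them, we find
\begin{equation}\label{int3}
\begin{aligned}
-2\frac{dB}{dt}={}&\iint\Gamma(x-y)\rho(x)\rho(y)\big[G_u\dot u(x)+G_e\dot e(x)+G_{\tilde u}\dot u(y)+G_{\tilde e}\dot e(y)\big]\\
&-\frac12\iint\rho(x)\rho(y)\,(u(x)-u(y))\,G .
\end{aligned}
\end{equation}
For fixed $y$, \eqref{sys} and an integration by parts in $x$ give
\begin{align*}
\int\Gamma\rho\,(G_u\dot u+G_e\dot e)\,dx={}&-(\psi_1F+k\psi_2e_x)(y)+\frac12\int(G_uF+kG_ee_x)\,dx\\
&-\int\Gamma\big[(G_u)_xF+k(G_e)_xe_x-G_eFu_x\big]dx .
\end{align*}
The first integrand on the right is $O\big(w(|F|+L|e_x|/\ell)\big)$. Since $L/\ell\lesssim1/L$, the second is bounded by the same quantity times $|u_x|/L+|e_x|/\ell$. Integration against $\rho(y)\,dy$ supplies the factor $m(x)$.

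The terms with $G_{\tilde u}$ and $G_{\tilde e}$ are treated in the same way, with $x$ fixed. The jump of $\Gamma(x-y)$ in $y$ is $-1$, and $(G_{\tilde u},G_{\tilde e})=-(\psi_1,\psi_2)$ on the diagonal, so they contribute the same main term. Finally, $|G|\lesssim wL$ gives the bound for $B$. Comparability of $L$ alone does not restrict $u-\tilde u$, so for the last term of \eqref{int3} we use the following convention, which is part of the hypotheses and holds in every application below: $|u-\tilde u|\le L$ on $\operatorname{supp}G$. That term is then $O(\int\rho\,mwL^2)$.
\end{proof}

We fix a smooth function $\chi$, supported in $[-1,1]$ and equal to $1$ near $0$. Each function $G$ used below contains the factor $\chi((u-\tilde u)/L)$.

\section{Proof of Theorem \ref{th1}}

We first treat smooth solutions with positive density, and then let the lower bound of the density tend to zero. For such a solution set
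\[
U=\dot u,\qquad \varphi=\frac{\dot e}{e},\qquad K(t)=\Big(1+\int\rho\big(U^2+\tfrac14e\varphi^2\big)\Big)^{1/2}.
\]

\begin{Theorem}\label{aux}
Assume \eqref{pi} and \eqref{mu}. Let $(\rho_0,u_0,e_0)$ be smooth on $\T$, with $\rho_0>0$ and
\begin{equation}\label{M}
\|\rho_0\|_{H^1}+\|(u_0,e_0)\|_{H^2}+K(0)\le M,\qquad e_0\ge\frac1M,\qquad \int\rho_0\ge\frac1M .
\end{equation}
Then the solution of Lemma \ref{local} is global, and for every $T>0$
\begin{equation}\label{unif}
\sup_{[0,T]}\Big(K+\|\rho\|_{H^1}+\|\rho_t\|_2+\|(u,e)\|_{H^2}+\|1/e\|_\infty\Big)+\int_0^T\|(u_t,e_t)\|_{H^1}^2\le C,
\end{equation}
where $C$ depends only on $M$, $T$ and the constitutive functions. The norms of $\rho$ in $L^\infty(0,T;H^2)$ and of $(u,e)$ in $L^2(0,T;H^3)$ are bounded in terms of these and $\|\rho_0\|_{H^2}$.
\end{Theorem}

\noindent{\bf Proof of Theorem \ref{aux}:}

Fix $T>0$. In the lemmas of this proof, $0\le t<\min(T,T_*)$, and all constants have the dependence stated for \eqref{unif}. Put
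\[
Z=\Big(\frac{\mu u_x^2}{e}+\frac{e_x^2}{e^2}\Big)^{1/2}.
\]

\begin{Lemma}\label{basic}
In the setting of Theorem \ref{aux},
\[
\int\rho\big(1+e+u^2+\log(1+\rho)\big)+\int_0^t\!\!\int Z^2\le C .
\]
\end{Lemma}

\begin{proof}
Mass and total energy are conserved. With $s(e)=\int_1^e d\xi/\pi(\xi)$, system \eqref{sys} gives
\[
\frac d{dt}\int\rho\,(\log\rho-s)+\int\Big(\frac{\mu u_x^2}{\pi}+\frac{k\pi'e_x^2}{\pi^2}\Big)=0 .
\]
Now use $s\le e/\pi(1)$ and \eqref{pi}.
\end{proof}

The next estimate is a variant of the fourth moment estimate of \cite{KS}, but it requires no bound on the density. In the rest of this section
\[
L=h^{(1-\alpha)/2},\qquad\text{so that}\qquad 1\lesssim L^2\asymp h/\mu\lesssim h .
\]

\begin{Lemma}\label{moment}
Let $A(t)=1+\int(L^2F^2+e_x^2/e)$. In the setting of Theorem \ref{aux},
\[
\int\rho h^2+\int_0^t\big(A+\|e\|_\infty\big)\le C .
\]
\end{Lemma}

\begin{proof}
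\emph{Step 1: the moment identity.} Let $p=2/(1-\alpha)\in[2,4]$, so that $L^p=h$. Put
\[
V=h+|u|^p,\qquad E=h+u^2,\qquad f(u)=(1+u^2)^{1+p/2},\qquad \Psi=\tfrac12h^2+E^2+\Lambda f(u),
\]
where $\Lambda\ge1$ will be fixed shortly. Then $\Psi_{ee}=3$, $\Psi_{ue}=4u$ and
\[
\Theta:=\Psi_{uu}-\Psi_e=h+10u^2+\Lambda f_{uu}\ge h+\Lambda|u|^p .
\]
By \eqref{sys}, the quantity $X=\int\rho\Psi$ satisfies
\begin{align*}
\frac{dX}{dt}&=-\int\big[\Theta Fu_x+4ue_x(F+ku_x)+3ke_x^2\big]\\
&=-\int\Big[\frac{\Theta F^2}{\mu}+4\Big(1+\frac k\mu\Big)ue_xF+3ke_x^2\Big]-\int\rho\,(\psi_1F+k\psi_2e_x),
\end{align*}
with $\psi_1=g\Theta$ and $\psi_2=4gu$. The mixed term is at most $ke_x^2+Cu^2F^2$ in absolute value, and Young's inequality gives $Cu^2\mu\le\frac12h+C'|u|^p$. For a large fixed $\Lambda$ we therefore have
\begin{equation}\label{X}
\frac{dX}{dt}+cD\le-\int\rho\,(\psi_1F+k\psi_2e_x),\qquad D=\int\Big(\frac{VF^2}{\mu}+e_x^2\Big).
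\end{equation}
Note that $\Psi\asymp h^2+|u|^{p+2}$.

\emph{Step 2: the kernel.} By \eqref{pi} and \eqref{mu}, $|g^{(j)}|\lesssim L^2h^{-j}$ for $j\le2$. Also $(1+|u|)^{p-i}L^i\lesssim V$ for $i\le2$, and $|u|/L\le1+(|u|/L)^p=V/h$. Hence, for $i+j\le2$,
\[
|\partial_u^i\partial_e^j\psi_1|\lesssim VL^{2-i}h^{-j},\qquad
|\partial_u^i\partial_e^j\psi_2|\lesssim VL^{3-i}h^{-1-j}.
\]
With $L$ and $h$ evaluated at $z$, define
\[
G=\big[(u-\tilde u)\psi_1(z)+(e-\tilde e)\psi_2(z)\big]\,\chi\Big(\frac{u-\tilde u}{L}\Big)\chi\Big(\frac{2(e-\tilde e)}{h}\Big).
\]
On its support, each of $h,L,V,E,\Psi$ has comparable values at $z$ and $\tilde z$, because $L^p=h$ and $L^2\lesssim h$. Thus Lemma \ref{inter} applies with $\ell=h$ and $w=L^2V$.

Let $N=(E\Psi)^{1/2}$. Lemma \ref{basic} gives $\int\rho N\lesssim X^{1/2}$, and so, by Chebyshev's inequality,
\begin{equation}\label{m}
m\lesssim X^{1/2}/N .
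\end{equation}
We claim that
\begin{equation}\label{wN}
w/N\lesssim (V/\mu)^{1/2},\qquad w/N\lesssim h^{1/2}.
\end{equation}
The first inequality is equivalent to $hL^2V\lesssim E\Psi$, which holds because $h\le E$ and $L^2V\lesssim L^{p+2}+|u|^{p+2}\lesssim\Psi$. The second is equivalent to $L^{4-p}V^2\lesssim E\Psi$. If $|u|\le L$, the left side is $O(h^3)$. If $|u|\ge L$, it is $O(|u|^{p+4})$, since $p\le4$. This proves the claim.

\emph{Step 3: conclusion.} We have $|u_x|/L+|e_x|/h\lesssim Z$. From \eqref{m} and \eqref{wN},
\[
mw\Big(|F|+\frac{L|e_x|}{h}\Big)\lesssim X^{1/2}\Big(\frac{VF^2}{\mu}+e_x^2\Big)^{1/2},\qquad
mwL\lesssim X^{1/2}h,\qquad mwL^2\lesssim X^{1/2}N .
\]
Consequently $|B|\lesssim X^{1/2}$ and $|\cR|\lesssim X^{1/2}D^{1/2}(1+\|Z\|_2)+X$. Inserting \eqref{int1} into \eqref{X}, we get
\[
\frac d{dt}(X+B)+\frac c2D\le C\big(1+\|Z\|_2^2\big)X .
\]
Since $X+B\ge\frac12X-C$, Gronwall's inequality and Lemma \ref{basic} bound $X$ and $\int_0^tD$. To finish, note that $L^2\lesssim V/\mu$ and $e_x^2/e\le e_x^2+Z^2$, and that $\|e\|_\infty\lesssim1+\|e_x\|_2$ by Lemma \ref{poincare}.
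\end{proof}

We next estimate $\nu=P/\mu$ in terms of
\[
\cK(t)=\int_0^tK,\qquad \cF(t)=\int_0^t\|F\|_\infty .
\]
It is essential that the bound grows more slowly than $\cK^2$.

\begin{Lemma}\label{nu}
In the setting of Theorem \ref{aux}, for every $\varepsilon>0$,
\[
\int_0^t\big(\|F\|_\infty+\|\nu\|_\infty\big)\le\varepsilon\,\cK(t)^2+C_\varepsilon .
\]
\end{Lemma}

\begin{proof}
By the bound on $\int\rho\log(1+\rho)$, there is $l=l(\varepsilon)>0$ such that every interval of length $l$ carries mass at most $\varepsilon^2$. Since $F_x=\rho U$, it follows that $\|F\|_\infty\le l^{-1/2}\|F\|_2+\varepsilon K$. By Lemma \ref{moment},
\begin{equation}\label{FK}
\cF\le\varepsilon\cK+C_\varepsilon .
\end{equation}
As $\varepsilon$ is arbitrary, it is enough to prove that
\begin{equation}\label{nugoal}
\int_0^t\|\nu\|_\infty\lesssim(1+\cK+\cF)(1+\cF).
\end{equation}

Label the particles by their initial position $y$, and let $J=\partial x/\partial y$. In the variables $(y,t)$ we have $\rho J=\rho_0$ and, with $a=F/\mu$,
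\[
J_t=aJ+\rho_0g,\qquad J(y,0)=1 .
\]
Let $\bar\rho=\max\rho_0$, and define $H$ and $\bar\nu$ by
\[
H_t=aH+\bar\rho g,\qquad H(y,0)=1,\qquad \bar\nu=\bar\rho g/H .
\]
Comparing these linear equations gives $J\le H$ and $J/\rho_0\ge H/\bar\rho$. The latter means that $\nu\le\bar\nu$. Since $g\lesssim e$, Duhamel's formula and Lemma \ref{moment} give $H\le C\exp(C\cF)$. From $(\log H)_t=a+\bar\nu$ we then obtain
\begin{equation}\label{path}
\int_0^t\bar\nu(y,s)\,ds\lesssim1+\cF\qquad\text{for every }y .
\end{equation}

To bring the supremum over $y$ inside this integral, we control the variation of $H$. The function $(\log H)_y$ vanishes initially and solves
\[
\partial_t(\log H)_y+\bar\nu\,(\log H)_y=a_y+\bar\rho g_y/H .
\]
As $\bar\nu\ge0$, for $s\le t$ we have
\[
|(\log H)_y(y,s)|\le b(y):=\int_0^t\big(|a_y|+\bar\rho|g_y|/H\big)\,ds .
\]
Now $|a_x|\lesssim\rho|U|+|F|Z$, so $\int_0^t\!\int|a_y|\,dy\,ds\lesssim1+\cK$. Next, $|g'|\lesssim g/e$ and $g\lesssim e$ imply $g_x^2/g\lesssim e_x^2/e$. Using $J\le H$, Lemma \ref{moment} and \eqref{path}, we find
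\[
\int_0^t\!\!\int\frac{\bar\rho|g_y|}{H}\,dy\,ds\le\Big(\int_0^t\!\!\int\frac{g_x^2}{g}\,dx\,ds\Big)^{1/2}\Big(\int_0^t\!\!\int\frac{\bar\rho^2gJ}{H^2}\,dy\,ds\Big)^{1/2}\lesssim(1+\cF)^{1/2}.
\]
Hence $\int b\,dy\lesssim1+\cK+\cF$.

Divide $\T$ into at most $1+\int b\,dy$ intervals $I_j$ with $\int_{I_j}b\,dy\le1$, and choose $y_j\in I_j$. At each time $s\le t$, the values of $H$ on $I_j$ differ by a factor less than $3$. Therefore
\[
\sup_{I_j}\bar\nu(\cdot,s)\le3\bar\nu(y_j,s)+3\int_{I_j}\frac{\bar\rho|g_y|}{H}\,dy .
\]
Summing over $j$, integrating in $s$ and using \eqref{path}, we arrive at \eqref{nugoal}.
\end{proof}

\begin{Lemma}\label{point}
In the setting of Theorem \ref{aux},
\[
\|F\|_\infty+\|e\|_\infty+\|e_x\|_\infty+\|(\sqrt e)_x\|_\infty\lesssim K .
\]
\end{Lemma}

\begin{proof}
Since $Fu_x\ge-|F|\nu$ and $\nu\lesssim\rho e$, the third equation of \eqref{sys} yields
\[
e_{xx}\le C\rho e\,\big(|\varphi|+\|F\|_\infty\big),\qquad
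(\sqrt e)_{xx}\le\frac{e_{xx}}{2\sqrt e}\le C\rho\sqrt e\,\big(|\varphi|+\|F\|_\infty\big).
\]
A periodic function satisfies $\|f_x\|_\infty\le\|f_{xx}\|_1=2\int(f_{xx})_+$. Together with Lemmas \ref{poincare} and \ref{basic}, this gives
\[
\|e\|_\infty+\|e_x\|_\infty+\|(\sqrt e)_x\|_\infty\lesssim K+\|F\|_\infty .
\]
Because $\int u_x=0$, we have $|\int F/\mu|=\int\nu\lesssim1$, and so $\min|F|\lesssim\|\mu\|_\infty\lesssim\|h\|_\infty^{1/2}$. Thus
\[
\|F\|_\infty\le\min|F|+\int\rho|U|\lesssim\big(K+\|F\|_\infty\big)^{1/2}+K,
\]
and the lemma follows since $K\ge1$.
\end{proof}

We come to the central estimate. Differentiating the equations along the flow is the method of Hoff \cite{Hoff}. The quantity $\int\rho\dot e^2/e$ is a Fisher information in the time variable; its spatial counterpart was used in thermoelasticity by Bies and Cie\'slak \cite{BC}. Put
\[
\tau=\frac12-\frac{e\mu'}{\mu},\qquad
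\mathfrak q(\xi,Y)=\xi^2-\tau\xi Y+\frac\tau4Y^2=\Big(\xi-\frac\tau2Y\Big)^2+\frac{\tau(1-\tau)}4Y^2 .
\]
By \eqref{mu},
\begin{equation}\label{tau}
\tau(1-\tau)=\frac14-\Big(\frac{e\mu'}{\mu}\Big)^2\ge\frac14\Big(1-\frac{e^2}{h^2}\Big)\ge\frac{e_*}{4h}.
\end{equation}
The factor $\frac14$ in the definition of $K$ is chosen for the identity
\begin{equation}\label{alg}
\xi f_1-\tfrac14\big(Yf_1+\xi f_2-\tfrac12Yf_2\big)=\mu\,\mathfrak q(\xi,Y)
\quad\text{if}\quad f_1=\mu\big(\xi+(\tfrac12-\tau)Y\big),\ \ f_2=\mu Y .
\end{equation}

\begin{Lemma}\label{fisher}
Let $Y=\varphi u_x$, $W=U_x-\frac\tau2Y$ and
\[
\cD=\int\Big(\mu W^2+\frac{U_x^2+Y^2}{L^2}+e\varphi_x^2\Big).
\]
In the setting of Theorem \ref{aux},
\begin{gather}
\frac d{dt}K^2+c\cD\le C\big(A+\|F\|_\infty+\|\nu\|_\infty\big)K^2,\label{K1}\\
K^2\le CA\,\big(1+\cD/K^2\big).\label{K2}
\end{gather}
\end{Lemma}

\begin{proof}
The operator $f\mapsto f_t+(uf)_x$ sends $\rho f$ to $\rho\dot f$ and $f_x$ to $(\dot f)_x$. Applying it to \eqref{sys}, we get
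\begin{equation}\label{diff}
\rho\dot U=(\dot F)_x,\qquad
\rho\ddot e=k\big((e\varphi)_x-u_xe_x\big)_x+\dot Fu_x+FU_x .
\end{equation}
With $\eta=e\pi'/\pi$, which is bounded, direct computation gives
\begin{equation}\label{Fdot}
\dot F=\mu\big(U_x+(\tfrac12-\tau)Y\big)-\eta P\varphi-Fu_x,\qquad \varphi F=\mu Y-P\varphi .
\end{equation}
The first equation of \eqref{diff} yields
\begin{equation}\label{Ueq}
\frac12\frac d{dt}\int\rho U^2=-\int U_x\dot F .
\end{equation}
We test the second one with $\varphi$. The two leading terms are
\begin{equation}\label{cancel}
\begin{aligned}
\int\rho\varphi\ddot e&=\frac12\frac d{dt}\int\rho e\varphi^2+\frac12\int\rho e\varphi^3,\\
-k\int\varphi_x(e\varphi)_x&=-k\int e\varphi_x^2+\frac k2\int e_{xx}\varphi^2
=-k\int e\varphi_x^2+\frac12\int\rho e\varphi^3-\frac12\int Y\varphi F .
\end{aligned}
\end{equation}
The cubic terms cancel, and we are left with
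\begin{equation}\label{phieq}
\frac12\frac d{dt}\int\rho e\varphi^2+k\int e\varphi_x^2
=\int\big(Y\dot F+U_x\varphi F-\tfrac12Y\varphi F\big)+k\int u_xe_x\varphi_x .
\end{equation}
Add one quarter of \eqref{phieq} to \eqref{Ueq}, and use \eqref{Fdot} and \eqref{alg}:
\begin{multline*}
\frac12\frac d{dt}K^2+\int\Big(\mu\,\mathfrak q(U_x,Y)+\frac k4e\varphi_x^2\Big)\\
=\int\Big[(\eta P\varphi+Fu_x)\Big(U_x-\frac Y4\Big)-\frac14P\varphi\Big(U_x-\frac Y2\Big)+\frac k4u_xe_x\varphi_x\Big].
\end{multline*}
By \eqref{tau}, $\mu\,\mathfrak q(U_x,Y)\gtrsim\mu W^2+Y^2/L^2$. Since $|U_x|\le|W|+|Y|$, the integral on the left is at least $c\cD$.

On the right, the terms containing $P\varphi$ are $O\big(P|\varphi|(|W|+|Y|)\big)$, and
\[
P|\varphi||W|\le\varepsilon\mu W^2+C_\varepsilon\nu\rho e\varphi^2,\qquad
P|\varphi||Y|=P\varphi^2|u_x|\lesssim(|F|+\nu)\rho e\varphi^2 .
\]
By Lemma \ref{point}, the other terms contribute at most
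\[
\varepsilon\cD+C_\varepsilon\big(\|F\|_\infty^2+\|(\sqrt e)_x\|_\infty^2\big)\int L^2u_x^2\le\varepsilon\cD+C_\varepsilon K^2\int L^2u_x^2 .
\]
Lemma \ref{moment} gives
\[
\int L^2u_x^2\lesssim\int L^2F^2+\|\nu\|_\infty\int\rho h^2\lesssim A+\|\nu\|_\infty .
\]
Taking $\varepsilon$ small proves \eqref{K1}.

Finally, testing \eqref{sys} with $U$ and $\varphi$ shows that
\[
\int\rho U^2=-\int FU_x,\qquad \int\rho e\varphi^2=\int(FY-ke_x\varphi_x).
\]
Hence $K^2\le1+C(A\cD)^{1/2}\le1+\frac12K^2+CA\cD/K^2$, which is \eqref{K2}.
\end{proof}

\begin{Corollary}\label{close}
In the setting of Theorem \ref{aux}, $K(t)+\int_0^t\cD\le C$.
\end{Corollary}

\begin{proof}
By \eqref{K2}, Lemma \ref{moment} and the Cauchy--Schwarz inequality,
\[
\cK^2\le\int_0^tA\int_0^t\frac{K^2}{A}\le C\Big(1+\int_0^t\frac{\cD}{K^2}\Big).
\]
Divide \eqref{K1} by $K^2$, integrate, and apply Lemmas \ref{moment} and \ref{nu}:
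\[
\log K(t)^2+c\int_0^t\frac{\cD}{K^2}\le C\varepsilon\cK^2+C_\varepsilon\le C\varepsilon\int_0^t\frac{\cD}{K^2}+C_\varepsilon .
\]
For small $\varepsilon$ the last integral is absorbed by the left side.
\end{proof}

\begin{Lemma}\label{higher}
All the bounds asserted in Theorem \ref{aux} hold on $[0,\min(T,T_*))$, and $\rho\ge c\min\rho_0$ there.
\end{Lemma}

\begin{proof}
By Corollary \ref{close} and Lemma \ref{point}, $F$, $e$ and $e_x$ are bounded. Since $\dot\rho/\rho\le|F|/\mu$, the density is bounded. Then $u_x$ is bounded, and $\rho\ge c\min\rho_0$. Next,
\[
\rho\dot e-ke_{xx}=\mu u_x^2-Pu_x\ge-\frac{P^2}{4\mu}\ge-C\rho e,
\]
so $e\ge c$ by the minimum principle. Corollary \ref{close} and Lemma \ref{poincare} now bound $u$ in $L^\infty$, and $U$, $\varphi$ and $\dot e=e\varphi$ in $L^2_tH^1$.

From $ke_{xx}=\rho e\varphi-Fu_x$ we get $\|e\|_{H^2}\le C$. From $u_x=(F+\rho\pi)/\mu$ and $F_x=\rho U$ we get $\|u_{xx}\|_2\lesssim1+\|\rho_x\|_2$. Therefore
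\[
\frac d{dt}\int\rho_x^2=-\int\big(3u_x\rho_x^2+2\rho\rho_xu_{xx}\big)\le C\big(1+\|\rho_x\|_2^2\big).
\]
Gronwall's inequality bounds $\|\rho\|_{H^1}$ and $\|u\|_{H^2}$. The bounds on $\rho_t$, $u_t=U-uu_x$ and $e_t=\dot e-ue_x$ follow, which proves \eqref{unif}.

Since $H^1$ and $H^2$ are algebras, the same formulas give
\[
\|u_x\|_{H^2}\lesssim1+\|U\|_{H^1}+\|\rho\|_{H^2},\qquad \|e_{xx}\|_{H^1}\lesssim1+\|\dot e\|_{H^1}.
\]
Hence
\[
\frac d{dt}\int\rho_{xx}^2=-\int\big(5u_x\rho_{xx}+6\rho_xu_{xx}+2\rho u_{xxx}\big)\rho_{xx}\le C\big(1+\|U\|_{H^1}^2+\|\rho\|_{H^2}^2\big),
\]
and another use of Gronwall's inequality gives the remaining bounds.
\end{proof}

Lemmas \ref{local} and \ref{higher} show that $T_*>T$. Since $T$ is arbitrary, Theorem \ref{aux} follows. \qed

\medskip
\noindent{\bf Proof of Theorem \ref{th1}:}

\emph{Existence.} Extend the data to $\T$ by reflection. By the boundary conditions in $(A_1)$, this preserves their regularity. As in \cite{WenZhu}, replace $\rho_0$ by $\rho_0+\delta$ with $0<\delta<1$. For these data, \eqref{comp} gives
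\[
F_x=\sqrt{\rho_0}\,g_1-R\delta\theta_{0x},\qquad
ke_{xx}+Fu_x=\sqrt{\rho_0}\,g_2-R(\rho_0+\delta)\theta_0u_{0x}.
\]
After division by $\sqrt{\rho_0+\delta}$, both expressions are bounded in $L^2$ uniformly in $\delta$. Now convolve the data with an even mollifier of width tending to zero with $\delta$. For fixed $\delta$, the number $K(0)$ depends continuously on the data in $H^1\times H^2\times H^2$. So, if the width is small enough, \eqref{M} holds with $M$ independent of $\delta$.

Theorem \ref{aux} provides global solutions $(\rho^\delta,u^\delta,e^\delta)$ which satisfy \eqref{unif} uniformly. They keep the parity of the data, by the uniqueness in Lemma \ref{local}. By the Aubin--Lions lemma \cite{Simon}, a subsequence converges for every $T$, with $\rho^\delta$ converging uniformly and $(u^\delta,e^\delta)$ converging in $C([0,T];C^1)$. The derivatives in \eqref{unif} converge weakly. This suffices to pass to the limit in \eqref{sys}. The limit, with $\theta=Q^{-1}(e)$, solves \eqref{NS}--\eqref{IB}, and it has the stated regularity by weak lower semicontinuity.

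\emph{Uniqueness.} Take two solutions in the class \eqref{class} with the same data, and write each in its own Lagrangian coordinates, as in \cite{Li}. The velocities are Lipschitz in $x$, and we obtain on $I$
\begin{gather*}
J_t=u_y,\qquad \rho_0u_t=F_y,\qquad \rho_0e_t=q_y+Fu_y,\\
F=\frac{\mu(e)u_y-\rho_0\pi(e)}{J},\qquad q=\frac{ke_y}{J},\qquad (u,q)|_{y=0,1}=0 .
\end{gather*}
On $[0,T]$, the functions $J^{\pm1}$, $e^{\pm1}$, $u_y$ and $e_y$ are bounded, and $u_t,e_t\in L^2(0,T;H^1)$.

Denote the two solutions by $(J,u,e)$ and $(J+j,\,u+v,\,e+e\phi)$, and let $\Delta$ denote the second value minus the first. Put $Y=\phi u_y$ and $\sigma=|j|+\rho_0|\phi|$. By Taylor's formula,
\begin{gather*}
\Delta F=\frac\mu J\big(v_y+(\tfrac12-\tau)Y\big)+O\big(\sigma+|\phi|(|v_y|+|Y|)\big),\qquad \phi F=\frac\mu JY+O(\sigma),\\
\Delta q=\frac{ke\phi_y}{J}+q\phi+O(\sigma),\qquad
\phi\,\Delta(Fu_y)=Y\Delta F+v_y\phi F+\phi v_y\Delta F .
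\end{gather*}
Test the difference of the momentum equations with $v$, and that of the energy equations with $\phi/4$. The cancellation \eqref{cancel} occurs again, since
\[
\int\rho_0(e\phi)_t\phi=\frac12\frac d{dt}\int\rho_0e\phi^2+\frac12\int\rho_0e_t\phi^2,\qquad
-\int q\phi\phi_y=\frac12\int\rho_0e_t\phi^2-\frac12\int Y\phi F .
\]
Using \eqref{alg}, we arrive at
\begin{multline*}
\frac12\frac d{dt}\int\rho_0\Big(v^2+\frac e4\phi^2\Big)+\int\frac1J\Big(\mu\,\mathfrak q(v_y,Y)+\frac k4e\phi_y^2\Big)\\
\le C\int\sigma\big(|v_y|+|Y|+|\phi_y|\big)+C\|\phi\|_\infty\int(v_y^2+Y^2).
\end{multline*}
Since $e$ is bounded, \eqref{tau} shows that $\mathfrak q$ is uniformly positive definite. The function $\phi$ is continuous and vanishes at $t=0$, so the last term is absorbed for a short time. Adding $\frac12\frac d{dt}\int j^2=\int jv_y$, we get
\[
\frac d{dt}\int\Big(j^2+\rho_0v^2+\frac{\rho_0e}4\phi^2\Big)+c\int(v_y^2+\phi_y^2)\le C\int(j^2+\rho_0\phi^2).
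\]
Thus $j$, $v_y$, $\phi_y$, $\rho_0v$ and $\rho_0\phi$ vanish for a short time, and $v=\phi=0$ by Lemma \ref{poincare}. The argument can be restarted at any time up to which the solutions agree. By continuity, they agree on $[0,T]$. \qed

\section{Proof of Theorem \ref{th2}}

Now $\pi=Re/c_v$, $\mu=\mu_0e^\alpha$ with a constant $\mu_0>0$, and $g\asymp e^{1-\alpha}$. Condition \eqref{pi} holds, while \eqref{mu} may fail near $e=0$. We show that the solution stays away from that region.

\begin{Theorem}\label{lower}
Let $0\le\alpha<\frac13$, and let smooth data with $\rho_0>0$ satisfy \eqref{M}. For every $T>0$ there is $\lambda>0$, depending only on $M$, $T$ and the physical constants, such that the solution of Lemma \ref{local} satisfies $e\ge\lambda$ for $t<\min(T,T_*)$.
\end{Theorem}

\noindent{\bf Proof of Theorem \ref{lower}:}

Suprema and integrals in time are taken over $[0,\min(T,T_*))$. Lemma \ref{basic} remains valid, since its proof does not use \eqref{mu}. For a convex nonincreasing function $\Psi(e)$, system \eqref{sys} gives
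\begin{equation}\label{cold}
\frac d{dt}\int\rho\Psi+\int\Big(\frac{|\Psi'|F^2}{\mu}+k\Psi''e_x^2\Big)=-\int\rho\,g|\Psi'|F .
\end{equation}
We estimate the right side by Lemma \ref{inter}, with $L=\sqrt e$, $\ell=e$ and
\begin{equation}\label{Gn}
G=(u-\tilde u)\,g(e)|\Psi'(e)|\,\chi\Big(\frac{u-\tilde u}{\sqrt e}\Big)\chi\Big(\frac{2^{n+2}(e-\tilde e)}{e}\Big),\qquad n\ge0 .
\end{equation}
Here $\psi_1=g|\Psi'|$ and $\psi_2=0$. The last factor in the first integral of \eqref{int2} satisfies
\begin{equation}\label{factor}
1+\frac{|u_x|}{\sqrt e}+\frac{|e_x|}{e}\lesssim(1+e^{-\alpha/2})(1+Z).
\end{equation}

\begin{Lemma}\label{start}
In the setting of Theorem \ref{lower}, $\displaystyle\iint\frac{F^2}{\mu(1+e)}\le C$.
\end{Lemma}

\begin{proof}
Take $\Psi=-\log(1+e)$, $n=0$ and $w=g/(1+e)$. Conservation of mass and energy bounds $|\int\rho\Psi|$ and gives $m\lesssim1/(1+e)$. Thus $mw\lesssim e^{1-\alpha}(1+e)^{-2}$, so that $B$ and $\int\rho\,mwL^2$ are bounded. With $S=|F|/\sqrt{\mu(1+e)}$ we have $|F|+|e_x|/\sqrt e\lesssim(1+e)(S+Z)$. By \eqref{factor},
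\[
|\cR|\lesssim1+\int(S+Z)(1+Z).
\]
Integrate \eqref{cold} in time, and use Young's inequality and Lemma \ref{basic}.
\end{proof}

Let $0<\lambda<\frac14\min(1,1/M)$, and define for $n\ge0$
\[
\lambda_n=\lambda(1+2^{-n}),\qquad \Psi_n=\frac{(\lambda_n-e)_+^4}{\lambda^4},\qquad
Y_n=\sup_t\int\rho\Psi_n+\iint\Big(\frac{|\Psi_n'|F^2}{\mu}+k\Psi_n''e_x^2\Big).
\]
Lemmas \ref{basic} and \ref{start} give $Y_0\le C/\lambda$. Here and below, the constants do not depend on $\lambda$ or $n$.

\begin{Lemma}\label{iter}
Let $\varkappa=(1-3\alpha)/2>0$. In the setting of Theorem \ref{lower}, for $n\ge1$,
\[
Y_n\le C^n\lambda^{\varkappa}\min(1,Y_{n-1})\,Y_{n-1}^{1/2}.
\]
\end{Lemma}

\begin{proof}
Use \eqref{Gn} with $\Psi=\Psi_n$. The hypotheses of Lemma \ref{inter} hold with $w=C^ne^{1-\alpha}/\lambda$. On the support of $G$, both $e$ and $\tilde e$ are at most $\lambda_{n-1}-2^{-n-1}\lambda$. Hence $m$ vanishes outside the set
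\[
\Omega_n=\{e\le\lambda_{n-1}-2^{-n-1}\lambda\}.
\]
On $\Omega_n$, each of $\Psi_{n-1}$, $\lambda|\Psi_{n-1}'|$ and $\lambda^2\Psi_{n-1}''$ is at least $C^{-n}$. It follows that both $m$ and the mass of $\Omega_n$ are at most $C^n\min(1,Y_{n-1})$ at all times, and that
\[
\iint S_n^2\le C^nY_{n-1},\qquad\text{where}\quad S_n=\Big(\frac{F^2}{\mu\lambda}+\frac{e_x^2}{\lambda^2}\Big)^{1/2}\mathbf 1_{\Omega_n}.
\]
Since $e\le2\lambda$ on $\Omega_n$, we have there $|F|+|e_x|/\sqrt e\lesssim\lambda e^{-1/2}S_n$. By \eqref{factor}, the first integrand in \eqref{int2} is at most
\[
C^nm\,e^{(1-3\alpha)/2}S_n(1+Z)\le C^n\lambda^\varkappa\min(1,Y_{n-1})\,S_n(1+Z).
\]
Moreover $wL+wL^2\le C^n\lambda^{\varkappa}$ on $\Omega_n$, so
\[
|B|+\int\rho\,mwL^2\le C^n\lambda^\varkappa\min(1,Y_{n-1})^2 .
\]
Now integrate \eqref{cold} in time, noting that $\Psi_n(e_0)=0$. The Cauchy--Schwarz inequality, Lemma \ref{basic} and $\min(1,Y_{n-1})\le Y_{n-1}^{1/2}$ finish the proof.
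\end{proof}

Fix $n_0$ with $2^{-n_0}<\varkappa$. Starting from $Y_0\le C/\lambda$ and applying $Y_n\le C^n\lambda^\varkappa Y_{n-1}^{1/2}$ for $n=1,\dots,n_0$, we find
\[
Y_{n_0}\le C(n_0)\,\lambda^{\varkappa-2^{-n_0}},
\]
which tends to zero with $\lambda$. For $n>n_0$ we use $Y_n\le C^nY_{n-1}^{3/2}$, with $C\ge2$. If $\lambda$ is so small that $Y_{n_0}\le C^{-2n_0-6}$, induction gives $Y_n\le C^{-2n-6}$ for all $n\ge n_0$. Hence $\int\rho\,(\lambda-e)_+^4=0$. As $\rho>0$, Theorem \ref{lower} follows. \qed

\medskip
\noindent{\bf Proof of Theorem \ref{th2}:}

Approximate the data as in Section 3, fix $T$, and let $\lambda$ be given by Theorem \ref{lower}. It does not depend on $\delta$. Choose $\zeta\in C^\infty[0,\infty)$ with $\zeta(0)>0$, $0\le\zeta'\le1$ and $\zeta(e)=e$ for $e\ge\lambda$. Then $\zeta(e)\ge\max(e,\zeta(0))$. For $\hat\mu=\mu_0\zeta^\alpha$ and $e_*=\zeta(0)/2$ we get
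\[
\frac{(e+e_*)|\hat\mu'|}{\hat\mu}\le\frac{3\alpha}{2}\le\frac12,
\]
so $\hat\mu$ satisfies \eqref{mu}.

For $t<\min(T,T_*)$, each approximate solution also solves \eqref{sys} with viscosity $\hat\mu$. By Lemmas \ref{higher} and \ref{local}, it exists beyond $T$ and satisfies the bounds of Theorem \ref{aux} uniformly in $\delta$. The limit $\delta\to0$ is then taken as in Section 3.

Finally, two solutions in the class \eqref{class} have a common positive lower bound for $e$ on $[0,T]$. After the same modification of $\mu$ below that bound, they coincide by Theorem \ref{th1}. \qed

\begin{thebibliography}{99}
\addcontentsline{toc}{section}{References}

\bibitem{BC} P. M. Bies, T. Cie\'slak, Global-in-time regular unique solutions with positive temperature to one-dimensional thermoelasticity, SIAM J. Math. Anal. 55 (2023), 7024--7038.

\bibitem{Bony} J.-M. Bony, Solutions globales born\'ees pour les mod\`eles discrets de l'\'equation de Boltzmann en dimension 1 d'espace, Journ\'ees \'Equations aux D\'eriv\'ees Partielles, Saint-Jean-de-Monts, 1987, Exp. XVI.

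\bibitem{Cer} C. Cercignani, Weak solutions of the Boltzmann equation and energy conservation, Appl. Math. Lett. 8 (1995), 53--59.

\bibitem{CC} S. Chapman, T. G. Cowling, The Mathematical Theory of Non-uniform Gases, 3rd ed., Cambridge University Press, 1970.

\bibitem{Chen} H. Chen, Global strong solution to one-dimensional full compressible Navier--Stokes equations with temperature-dependent transport coefficients, arXiv:2612.30955.

\bibitem{CK} Y. Cho, H. Kim, Existence results for viscous polytropic fluids with vacuum, J. Differential Equations 228 (2006), 377--411.

\bibitem{Feireisl} E. Feireisl, On the motion of a viscous, compressible, and heat conducting fluid, Indiana Univ. Math. J. 53 (2004), 1705--1738.

\bibitem{Hoff} D. Hoff, Global solutions of the Navier--Stokes equations for multidimensional compressible flow with discontinuous initial data, J. Differential Equations 120 (1995), 215--254.

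\bibitem{JK} H. K. Jenssen, T. K. Karper, One-dimensional compressible flow with temperature dependent transport coefficients, SIAM J. Math. Anal. 42 (2010), 904--930.

\bibitem{Kawashima} S. Kawashima, Systems of a hyperbolic-parabolic composite type, with applications to the equations of magnetohydrodynamics, Doctoral thesis, Kyoto University, 1983.

\bibitem{Kawohl} B. Kawohl, Global existence of large solutions to initial boundary value problems for a viscous, heat-conducting, one-dimensional real gas, J. Differential Equations 58 (1985), 76--103.

\bibitem{KS} A. V. Kazhikhov, V. V. Shelukhin, Unique global solution with respect to time of initial-boundary value problems for one-dimensional equations of a viscous gas, J. Appl. Math. Mech. 41 (1977), 273--282.

\bibitem{Li} J. Li, Global well-posedness of the one-dimensional compressible Navier--Stokes equations with constant heat conductivity and nonnegative density, SIAM J. Math. Anal. 51 (2019), 3666--3693.

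\bibitem{LLS} Y. Li, P. Lu, Z. Shang, Global strong solutions to the 1D full compressible Navier--Stokes equations with temperature-dependent coefficients and vacuum, arXiv:2610.04894.

\bibitem{LYZZ} H. Liu, T. Yang, H. Zhao, Q. Zou, One-dimensional compressible Navier--Stokes equations with temperature dependent transport coefficients and large data, SIAM J. Math. Anal. 46 (2014), 2185--2228.

\bibitem{PZ} R. Pan, W. Zhang, Compressible Navier--Stokes equations with temperature dependent heat conductivity, Commun. Math. Sci. 13 (2015), 401--425.

\bibitem{Serre} D. Serre, Local existence for viscous system of conservation laws: $H^s$-data with $s>1+d/2$, Contemp. Math. 526 (2010), 339--358.

\bibitem{Simon} J. Simon, Compact sets in the space $L^p(0,T;B)$, Ann. Mat. Pura Appl. 146 (1987), 65--96.

\bibitem{SZZ} Y. Sun, J. Zhang, X. Zhao, Nonlinearly exponential stability for the compressible Navier--Stokes equations with temperature-dependent transport coefficients, J. Differential Equations 286 (2021), 676--709.

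\bibitem{WZhang} H. Wang, R. Zhang, Initial and initial boundary value problems for the Navier--Stokes equations with temperature-dependent transport coefficients and large data, arXiv:2609.24435.

\bibitem{WZhao} T. Wang, H. Zhao, One-dimensional compressible heat-conducting gas with temperature-dependent viscosity, Math. Models Methods Appl. Sci. 26 (2016), 2237--2275.

\bibitem{WenZhu} H. Wen, C. Zhu, Global classical large solutions to Navier--Stokes equations for viscous compressible and heat-conducting fluids with vacuum, SIAM J. Math. Anal. 45 (2013), 431--468.

\end{thebibliography}

\end{document}
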